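\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\sph}{\hat{\mathbb C}}
\newcommand{\Cr}{\mathcal C}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A short proof of the porosity of Collet--Eckmann Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Przytycki and Rohde that a
Collet--Eckmann rational map with nonempty Fatou set and no parabolic cycle
has a mean porous Julia set. Apart from the standard description of the Fatou
set, the proof uses only the theorems of Montel, Koebe and Schwarz.
\end{abstract}

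\maketitle

\section{Introduction}

Throughout, $f$ is a rational map of degree at least two, $J$ is its Julia set,
and $\Cr$ is the set of critical points of $f$ in $J$. The
\emph{Collet--Eckmann condition} asks for $a>0$ and $\lambda>1$ such that
\begin{equation}\tag{CE}
|(f^n)'(f(c))|\ge a\lambda^n
\end{equation}
for every $n\ge0$ and every $c\in\Cr$ with no further critical point on its
forward orbit. In this section the metric is the spherical one.

A subset $E$ of the sphere is \emph{mean porous} if, for some $p_1<\infty$ and
$p_2>0$, every $x\in E$ admits integers $n_1<n_2<\cdots$ and points
$z_1,z_2,\dots$ with
\[
n_j<p_1j,\qquad \dist(x,z_j)\le2^{-n_j},\qquad \dist(z_j,E)>p_22^{-n_j}.
\]

\begin{theorem}[Przytycki and Rohde \cite{PR}]\label{main}
Let $f$ be a Collet--Eckmann map without parabolic periodic points, and suppose
that $J\ne\sph$. Then $J$ is mean porous.
\end{theorem}

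Koskela and Rohde \cite{KR} showed that every mean porous subset of the sphere
has upper Minkowski dimension less than $2$. This gives

\begin{corollary}[\cite{PR}]
For such $f$, the upper Minkowski dimension of $J$ is less than $2$.
\end{corollary}

The proof in \cite{PR} is built on \emph{good times}, at which a disc of fixed
size pulls back along an orbit with bounded degree. That these times have
positive density is deduced from the shrinking neighborhoods of Przytycki
\cite{P} and from an estimate of Denker, Przytycki and Urba\'nski \cite{DPU} on
the recurrence of orbits to $\Cr$. Ma\~n\'e's theorem \cite{M} and distortion
estimates for maps of bounded degree then turn good times into scales with
holes. Przytycki and Urba\'nski \cite{PU} extended the theorem to maps with
parabolic points.

Graczyk and Smirnov \cite{GS} proved that the Fatou components of the maps in
Theorem~\ref{main} are H\"older domains. With \cite{KR}, this gives a second
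proof for polynomials. Positive density of good times is now called the
topological Collet--Eckmann condition. Przytycki, Rivera-Letelier and Smirnov
\cite{PRS} showed that it is equivalent to exponential shrinking of pull-backs
of small discs, and Mihalache \cite{Mi} derived it assuming (CE) only at
recurrent critical points. For general rational maps, all the routes to
Theorem~\ref{main} that we know pass through good times.

The proof below has no good times, no recurrence estimate, no appeal to
Ma\~n\'e's theorem and no distortion estimate for multivalent maps. It has two
steps. First, a single induction shows that pull-backs shrink exponentially.
It follows that a disc $B(x,2^{-k})$ with $x\in J$ reaches a fixed compact part
of the Fatou set after $T_k=O(k)$ iterations. Second, the increments
$T_{k+1}-T_k$ must then be bounded for at least half of all $k$, and for each
such $k$ the Schwarz lemma gives a hole.

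Several ingredients are borrowed. Lemma~\ref{hit} uses the shrinking
neighborhoods of \cite{P}. With its discs adapted to critical multiplicities,
it is a variant of Rivera-Letelier's backward contraction \cite[Theorem~A]{R}.
Enlarging a univalent pull-back until it meets a critical point or reaches a
fixed size is an idea from \cite{GS}. A bound like that of
Proposition~\ref{shrink} is derived in \cite[Lemma~3.3]{PRL} as a consequence
of exponential shrinking. Our count of scales is modeled on the treatment of
H\"older domains in \cite{KR}. What we have not found elsewhere is the short
induction on that bound, and the direct passage from the times $T_k$ to holes.

Section~2 contains the whole proof, including the case of critical points that
are mapped onto one another. In Section~3 we recover the stronger form of
porosity proved in \cite[Section~4]{PR}.

\section{Proof of Theorem \ref{main}}

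Rotate the sphere so that $\infty\notin J$. From now on distances and
derivatives are Euclidean. Since $J$ is bounded and invariant, this changes only
the constant $a$ in (CE). For an open disc $B=B(y,\rho)$ write $tB=B(y,t\rho)$.
We begin with three classical inequalities, the first of which goes back to
Landau and Toeplitz \cite{LT}.

\begin{lemma}\label{classical}
Let $g:B=B(y,\rho)\to\C$ be univalent, let $0<t<1$ and let $w\in tB$. Then
\begin{align}
\diam g(tB)&\le t\diam g(B),\label{schwarz}\\
\diam g(tB)&\le16(1-t)^{-3}\rho\,|g'(w)|,\label{koebe}\\
\diam g(\tfrac12B)&\le16\dist(g(y),\C\setminus g(B)).\label{quarter}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{schwarz}, apply the Schwarz lemma to
$\zeta\mapsto g(y+\zeta u)-g(y+\zeta v)$, where $|u|,|v|<\rho$. The other two
follow from Koebe's estimates \cite[Section~1.3]{Po}: we have
$\diam g(tB)\le2t(1-t)^{-2}\rho|g'(y)|$ and $|g'(w)|\ge(1-t)|g'(y)|/8$, and
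$g(B)$ contains $B(g(y),\rho|g'(y)|/4)$.
\end{proof}

Since there are no parabolic cycles, every Fatou component is eventually mapped
onto an attracting or superattracting basin, a Siegel disc or a Herman ring.
This is Sullivan's theorem \cite{S} together with the classification of periodic
components \cite[Chapter~IV]{CG}. So the forward orbit of a compact subset of
the Fatou set has compact closure in the Fatou set. We may therefore fix a
compact set $K\subset\sph\setminus J$ with $f(K)\subset K$ that contains a
neighborhood of $\infty$ and all critical points outside $J$. Put
\[
\Omega=\sph\setminus K,\qquad K_n=f^{-n}(K),\qquad
\e_n=\max_{x\in J}\dist(x,K_n).
\]
Then $\Omega$ is a bounded neighborhood of $J$ with
$f^{-1}(\Omega)\subset\Omega$, and the $K_n$ are increasing compact sets
disjoint from $J$. By Montel's theorem, every disc centered in $J$ meets some
$K_n$. Since $J$ is compact, $\e_n\to0$. Our first aim is to show that the
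convergence is exponential.

A \emph{pull-back of order $n$} of a disc $B\subset\Omega$ is a component of
$f^{-n}(B)$. It lies in $\Omega$, and $f^n$ maps it properly onto $B$. A
\emph{branch of $f^{-n}$} on $B$ is a holomorphic map $g$ with
$f^n\circ g=\mathrm{id}$. Such a map is univalent, and $g(B)$ is a pull-back.

No point of $\Cr$ is periodic, so there is $L\ge1$ such that
$f^i(c)\notin\Cr$ for all $c\in\Cr$ and $i\ge L$. For $c\in\Cr$, let $d(c)$ and
$\ell(c)$ be the local degrees at $c$ of $f$ and of $f^L$. Thus $\ell(c)$ is the
product of the local degrees of $f$ along the whole orbit of $c$. Put
$\ell(y)=1$ for all $y\in J\setminus\Cr$, and let $\nu=\max_J\ell$.

The letter $C$ denotes positive constants that depend only on $f$ and $K$. For
$c\in\Cr$ and $n\ge0$,
\begin{equation}\label{growth}
|(f^n)'(f(c))|\ \text{ is either $0$ or at least }\lambda^n/C,
\end{equation}
because either $c$ satisfies (CE) or this derivative vanishes for all $n\ge L$.
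Also, if $U\subset f^{-1}(\Omega)$ is a domain containing $c$, then
\begin{equation}\label{root}
(\diam U)^{d(c)}\le C\diam f(U).
\end{equation}
Indeed, $|z-c|^{d(c)}\le C|f(z)-f(c)|$ on a fixed disc $|z-c|\le\rho_0$, the
domain $U$ contains a point with $|z-c|=\min(\rho_0,\frac13\diam U)$, and
$\diam U\le\diam\Omega$.

We shall work with the discs
\[
D(y,s)=B\bigl(y,As^{1/\ell(y)}\bigr),\qquad y\in J,\quad 0<s\le\delta,
\]
where $A$ and $\delta$ are fixed in the next lemma. It says that the parameter
$s$ has decreased by the time a pull-back first meets a critical point. Put
$\theta=\lambda^{-1/2}$.

\begin{lemma}[the first critical point]\label{hit}
There are $A\ge1$ and $0<\delta\le1$ such that, for all $y\in J$ and
$0<s\le\delta$, the disc $3D(y,s)$ lies in $\Omega$ and every pull-back $W$ of
$D(y,s)$ of order $n\ge0$ satisfies at least one of the following:
\begin{itemize}
\item[(a)] $W=g(D(y,s))$ for a branch $g$ of $f^{-n}$ on $2D(y,s)$;
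\item[(b)] $f^{n-m}(W)\subset D(c,\theta^ms)$ for some $c\in\Cr$ and
$1\le m\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
We choose $A$ in Case 1 below and then $\delta$ in Case 2. Whatever $A$ is, we
take $\delta$ so small that all the discs $3D(y,\delta)$ lie in $\Omega$, and that
\begin{equation}\label{flat}
|(f^L)'(w)|\le C|w-y|^{\ell(y)-1}\qquad\text{for }y\in\Cr,\ w\in3D(y,\delta).
\end{equation}

Let $r=As^{1/\ell(y)}$. For $0\le m\le n$ put
$B_m=B\bigl(y,(2+\frac1{m+1})r\bigr)$, and let $U_m$ be the pull-back of $B_m$ of
order $m$ that contains $f^{n-m}(W)$. If $f^n$ is injective on $U_n$, then (a)
holds.

Otherwise let $m\ge1$ be the first index for which $f^m$ is not injective on
$U=U_m$, and let $g:B_{m-1}\to U_{m-1}$ be the inverse of $f^{m-1}$. Then $f$
maps $U$ properly, but not injectively, onto the simply connected domain
$g(B_m)$. So $U$ contains a critical point $c$, and $c\in\Cr$ because
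$U\subset\Omega$. Put
\[
d=d(c),\qquad w=f^m(c)\in B_m,\qquad
\Delta=|(f^{m-1})'(f(c))|=1/|g'(w)|>0 .
\]
We have $B_m=tB_{m-1}$ with $1-t\ge1/(6m^2)$, so \eqref{root} and \eqref{koebe}
give
\begin{equation}\label{basic}
(\diam U)^d\le Cm^6r/\Delta .
\end{equation}
The open set $U$ contains both $c$ and $f^{n-m}(W)$. Hence (b) will follow from
\begin{equation}\label{goal}
(A^{-1}\diam U)^{\ell(c)}\le\theta^ms .
\end{equation}

\emph{Case 1: $y\notin\Cr$ or $w=y$.} By the definition of $\ell$ we have
$\ell(c)\ge d\,\ell(y)$. Since $d\ge2$, \eqref{basic} and \eqref{growth} give
\[
(A^{-1}\diam U)^d\le CA^{-1}m^6\theta^{2m}s^{1/\ell(y)} .
\]
Fix $A\ge1$ such that $Cm^6\theta^m\le A$ for all $m\ge1$. The right side is then
at most $\theta^ms^{1/\ell(y)}$. Raising to the power $\ell(c)/d\ge\ell(y)$
yields \eqref{goal}, as $\theta,s\le1$.

\emph{Case 2: $y\in\Cr$ and $w\ne y$.} Here
$0<|f^m(c)-y|<3A\delta^{1/\nu}$. Since $\Cr$ is finite, we can force $m$ to
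exceed any given bound by taking $\delta$ small. In particular we may assume
$m\ge L$. As $\Delta>0$, no point $f^i(c)$ with $i\ge1$ is then critical. So
$\ell(c)=d$, and (CE) and \eqref{flat} give
\[
a\lambda^m\le|(f^{m-1+L})'(f(c))|=\Delta\,|(f^L)'(w)|\le C\Delta\,r^{\ell(y)-1}.
\]
Inserting this in \eqref{basic}, we obtain
\[
(\diam U)^{\ell(c)}\le Cm^6\theta^{2m}r^{\ell(y)}\le CA^\nu m^6\theta^{2m}s .
\]
Fix $\delta$ so small that $CA^\nu m^6\theta^m\le1$ for every $m$ that can occur
in this case. Then \eqref{goal} holds.
\end{proof}

\begin{proposition}\label{shrink}
There are $M>0$ and $0<\xi<1$ such that, for all $y\in J$ and $0<s\le\delta$,
every pull-back $W$ of $D(y,s)$ of order $n\ge0$ satisfies
\begin{equation}\label{bound}
\diam W\le M(\xi^ns)^{1/\nu}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $N\ge1$, then $\xi$, then $M$, so that
\[
16\,\e_N<A\delta/2,\qquad \xi=\max(\theta,2^{-1/N}),\qquad
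M(\xi^N\delta)^{1/\nu}=\diam\Omega .
\]
Let $n\ge0$, and assume \eqref{bound} for all smaller orders, all $y$ and all
$s$. Note that \eqref{bound} holds for $W$ as soon as
\begin{equation}\label{reduce}
f^{n-m}(W)\subset D(y',\xi^ms)\quad\text{for some $y'\in J$ and }1\le m\le n,
\end{equation}
since $W$ then lies in a pull-back of $D(y',\xi^ms)$ of order $n-m$. This settles
every pull-back of order $n$ that satisfies (b). So let $W=g(D(y,s))$ be as
in (a).

Suppose first that $s=\delta$. If $n<N$, then \eqref{bound} holds by the choice of
$M$. If $n\ge N$, then $h=f^{n-N}\circ g$ is a branch of $f^{-N}$ on
$2D(y,\delta)\subset\Omega$. Its image misses $K_N$, and $h(y)\in J$. By
\eqref{quarter},
\[
\diam f^{n-N}(W)=\diam h(D(y,\delta))\le16\,\e_N<A\delta/2\le A\xi^N\delta .
\]
The radius of $D(h(y),\xi^N\delta)$ is at least $A\xi^N\delta$, so
\eqref{reduce} holds with $m=N$.

For general $s$, let $s'\in[s,\delta]$ be the largest number such that $g$
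extends to a branch of $f^{-n}$ on the open disc $D(y,s')$. Put $W'=g(D(y,s'))$.
If $s'<\delta$, then $W'$ cannot satisfy (a), so it satisfies (b). Whether
$s'<\delta$ or $s'=\delta$, we have thus already shown that
$\diam W'\le M(\xi^ns')^{1/\nu}$. By \eqref{schwarz},
\[
\diam W\le(s/s')^{1/\ell(y)}\diam W'\le(s/s')^{1/\nu}\diam W'
\le M(\xi^ns)^{1/\nu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in J$. With $N$ as above we have $\e_N<A\delta$, so the disc
$D(f^n(x),\delta)$ meets $K_N$. Its pull-back of order $n$ containing $x$
therefore meets $K_{n+N}$. Proposition~\ref{shrink} gives
$\e_{n+N}\le M\xi^{n/\nu}$. Hence there is an integer $P\ge1$ with
$\e_{Pk}<2^{-k}$ for all $k\ge1$.

Now fix $x\in J$. For $k\ge1$ let $T_k$ be the least $n\ge1$ for which
$B(x,2^{-k})$ meets $K_n$. The sequence $T_k$ is nondecreasing, and $T_k\le Pk$.
Call $k$ a \emph{good scale} if $T_{k+1}-T_k\le4P$. Since
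\[
\sum_{k=1}^{2j}(T_{k+1}-T_k)\le P(2j+1)<4Pj,
\]
at least $j$ of the scales $1,\dots,2j$ are good. So the $j$-th good scale $n_j$
satisfies $n_j\le2j$.

It remains to find a hole at each good scale $k$. Fix $R$ such that $B(0,R)$
contains the $1$-neighborhood of $\Omega$, and put $\eta=\dist(J,K_{4P+1})$, so
that $0<\eta\le R$. Let $r=2^{-k}$ and $n=T_k-1$. On $B(x,r)$ the map $f^n$
either is the identity or omits $K$. In both cases
\begin{equation}\label{bounded}
|f^n|<R\quad\text{on }B(x,r).
\end{equation}
Since $T_{k+1}\le n+4P+1$, there is a point $z$ with
\begin{equation}\label{escape}
|z-x|<r/2,\qquad f^n(z)\in K_{4P+1}.
\end{equation}
By \eqref{bounded}, $f^n$ maps $B(z,r/2)$ into $B(f^n(z),2R)$. By the Schwarz
lemma it maps $B(z,\eta r/(4R))$ into $B(f^n(z),\eta)$, which misses $J$. As $J$
is invariant,
\[
\dist(z,J)\ge\frac{\eta}{4R}\,2^{-k}.
\]
The constants $\eta$ and $R$ do not depend on $x$ or $k$. Spherical distance is
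at most twice Euclidean distance, and the two are comparable on $B(0,R)$. So the
scales $n_j$ and the corresponding points $z$ show that $J$ is mean porous, with
$p_1=3$.
\end{proof}

\section{On porosity in all directions}

At a good scale the holes can be placed anywhere. This recovers
\cite[Theorem~4.1]{PR}, with a sequence of scales that does not depend on the
parameter $\alpha$ below. We keep the coordinates and notation of Section~2.

\begin{theorem}
Let $f$ be as in Theorem~\ref{main}. For every $\alpha>0$ there is $\beta>0$ with
the following property. If $x\in J$, if $k$ is a good scale for $x$ and if
$r=2^{-k}$, then every disc of radius $\alpha r$ in $B(x,r/2)$ contains a disc of
radius $\beta r$ that misses $J$.
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the family of holomorphic functions $F$ on $B(0,1)$ such that
$|F|\le R$, $F(0)\in J$, and $F(\zeta)\in K_{4P+1}$ for some $|\zeta|\le1/2$. This
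family is compact and contains no constant function. By \eqref{bounded} and
\eqref{escape} it contains $\zeta\mapsto f^{T_k-1}(x+r\zeta)$.

If the assertion failed for some $\alpha$, there would be $F_i\in\mathcal F$ and
discs $B_i\subset B(0,1/2)$ of radius $\alpha$ such that $F_i^{-1}(J)$ meets every
disc of radius $1/i$ in $B_i$. Pass to a subsequence along which
$F_i\to F\in\mathcal F$ and $B_i$ converges to a disc $B$. The map $F$ is open,
and the closed set $J$ is nowhere dense because $\e_n\to0$. So $B$ contains a
closed disc $B'$ with $F(B')\cap J=\emptyset$. For large $i$ we then have
$B'\subset B_i$ and $F_i(B')\cap J=\emptyset$, a contradiction.
\end{proof}

\end{document}
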